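\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\rank}{rank}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}

\title[A direct proof of cocycle superrigidity]{A direct proof of cocycle superrigidity for median spaces of finite rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

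\begin{document}

\begin{abstract}
Ma and Messaci proved that a non-elementary cocycle of a product group into the isometry group of an irreducible median space of finite rank is cohomologous, on the median core, to a homomorphism of one factor. We give a short proof, under a weaker ergodicity hypothesis, that uses no Poisson boundary, amenable action, boundary map or bounded cohomology. The main step is a weak limit in $L^2$, which shows that when one factor is unbounded in measure, the other factors fail to flip some halfspace.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In negative curvature, two commuting groups cannot both act in a complicated way. This principle lies behind the superrigidity theorems for products of groups and their lattices. It has been made precise through reduced cohomology \cite{Shalom}, bounded cohomology \cite{MS} and geometric splitting \cite{Monod}. For actions of lattices, the case of CAT(0) cube complexes is due to Chatterji, Fern\'os and Iozzi \cite{CFI}, and that of finite rank median spaces to Fioravanti \cite{F-super}.

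Ma and Messaci \cite{MM} proved the corresponding theorem for measurable cocycles, with no integrability assumption, by the boundary method of Bader and Furman \cite{BF}. The purpose of this paper is to derive their theorem directly from the commutation of the factors.

\subsection{Statement of the result}
Let $G=G_1\times\dots\times G_N$, with $N\geq2$, be a product of locally compact second countable groups. Let $G$ act on a standard probability space $(\Omega,\mu)$, preserving $\mu$, and assume that
\begin{equation}\label{eq:erg}
\text{for each $i$, the subgroup $\textstyle\prod_{j\neq i}G_j$ acts ergodically.}
\end{equation}
Non-elementary cocycles are defined in Definition \ref{def:ne}. The \textbf{median core} of $X$ is a non-empty, closed, $\Isom(X)$-invariant median subspace, defined in Subsection \ref{sub:core}.

\begin{theorem}\label{thm:main}
Let $X$ be a complete separable irreducible median space of finite rank, let $\alpha:G\times\Omega\to\Isom(X)$ be a non-elementary cocycle, and let $Y$ be the median core of $X$. Then there are a continuous homomorphism $h:G\to\Isom(Y)$ factoring through one of the $G_i$, and a Borel map $\varphi:\Omega\to\Isom(Y)$, such that for every $g\in G$
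\[
\alpha(g,\omega)|_Y=\varphi(g\omega)^{-1}\,h(g)\,\varphi(\omega)\qquad\text{for almost every }\omega .
\]
\end{theorem}

This contains \cite[Theorem 1]{MM}, where each $G_i$ is assumed to be non-compact and ergodic, which implies \eqref{eq:erg}. The subspace $Y$ is the same as in that paper (Remark \ref{rmk:core}).

\subsection{Relation to earlier work}
The proof in \cite{MM} starts from an equivariant map from the product of $\Omega$ with a $G$-boundary to the probability measures on the Roller compactification. It builds a measurable barycenter map, shows that the barycenters are single regular points, classifies the equivariant maps on the doubled boundary, and applies a Weyl group argument. Section \ref{sec:cocycles} and Subsection \ref{sub:sections} replace all these steps. We do not reprove the results of \cite{MM} on boundary maps or on Kazhdan groups. A recent preprint of Chatterji and Messaci also contains a cocycle superrigidity theorem for products \cite[Theorem E]{CM}, and treats spaces of infinite rank. We have seen only excerpts of it, so we do not compare its proof with ours, and we use nothing from it.

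No result of \cite{MM} is used, but several ideas are borrowed from there and elsewhere. The median core and the use of a countable family of halfspaces come from \cite{MM}. So does the last step, which turns equivariant sections into a homomorphism; its authors credit \cite{BFS} for the inspiration. The geometry of Subsection \ref{sub:ss} is due to Caprace and Sageev \cite{CS} and Fioravanti \cite{F-tits}. The Hilbert space argument in Proposition \ref{prop:unbounded} is that of Adams and Spatzier \cite{AS}. The observation that an unbounded orbit of one factor has bounded displacement under the others underlies Monod's splitting theorem \cite{Monod}, and heavy halfspaces of a measure are used in \cite{CFI}. Our contribution is to apply this observation in measure and to conclude with a non-flipping property (Lemmas \ref{lem:key} and \ref{lem:spread}).

\subsection{Outline of the proof}
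A non-elementary cocycle is unbounded in measure, hence so is its restriction to some factor $G_i$. Let $B$ be the product of the other factors. Translating a constant section by elements of $G_i$ gives sections $f_k:\Omega\to X$ that go to infinity on a definite part of $\Omega$. By commutation, the distance by which a given $b\in B$ moves $f_k$ has a distribution independent of $k$.

A point far from the origin cannot cross two strongly separated halfspaces in a bounded step. Hence $B$ cannot flip a halfspace that contains, with some margin, more than half of the escaping mass. Since $B$ is normal, this property spreads from one thick halfspace to all of them.

Finally, suppose that the median is constant on a product of three halfspaces. An isometry that flips none of the three fixes this median. This produces $B$-equivariant sections through every such point, and these sections untwist the cocycle.

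\subsection{Organization of the paper}
Section \ref{sec:geometry} collects known facts of median geometry. Section \ref{sec:cocycles} draws two consequences of non-elementarity. Section \ref{sec:superrigidity} proves Theorem \ref{thm:main}.

\section{Geometry of median spaces}\label{sec:geometry}

\subsection{Median spaces and halfspaces}
In a metric space $(X,d)$, write $[x,y]=\{z: d(x,z)+d(z,y)=d(x,y)\}$. The space is \textbf{median} if $[x,y]\cap[y,z]\cap[z,x]$ is always a single point $m(x,y,z)$. It is \textbf{irreducible} if it is not an $\ell^1$-product of two median spaces with at least two points each. A subset is \textbf{convex} if it contains $[x,y]$ whenever it contains $x$ and $y$.

A \textbf{halfspace} is a non-empty convex set $\hh$ whose complement $\hh^c$ is non-empty and convex. It contains $m(x,y,z)$ exactly when it contains at least two of $x,y,z$. It is \textbf{thick} if $\hh$ and $\hh^c$ have non-empty interiors, and $\TT$ denotes the set of thick halfspaces. We say that $\hh$ \textbf{cuts} a set if both $\hh$ and $\hh^c$ meet it. Two halfspaces $\hh,\kk$ are \textbf{transverse} if $\hh$ cuts both $\kk$ and $\kk^c$. The \textbf{rank} is the largest size of a pairwise transverse family. An isometry $u$ \textbf{flips} $\hh$ if $u\hh\subseteq\hh^c$.

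Throughout the paper, $X$ is a complete separable irreducible median space of finite rank. The group $H=\Isom(X)$ is Polish for pointwise convergence. We fix a base point $o\in X$ and set $|u|=d(o,uo)$ for $u\in H$. We use the following standard facts.

\begin{enumerate}
\item[(M1)] The map $m$ is continuous. Two disjoint non-empty convex sets are separated by a halfspace \cite[Theorem 2.7]{Roller}. If $C\neq\emptyset$ is closed and convex, each $x\in X$ has a \textbf{gate} in $C$, that is, a point $p\in C$ with $p\in[x,z]$ for all $z\in C$ \cite[Lemma 2.13]{CDH}.

\item[(M2)] Each point has a basis of convex neighborhoods. Disjoint closed convex sets are at positive distance. Each halfspace is open or closed. If $\hh_1\supsetneq\dots\supsetneq\hh_k$ are halfspaces and $k>2\rank X$, then $d(\hh_1^c,\hh_k)>0$. See \cite[Lemmas 2.9, 2.10 and Proposition B]{F-roller} and \cite[Proposition 2.4]{F-tits}.

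\item[(M3)] There is no partition of $\TT$ into two non-empty families, closed under complementation, such that each member of one is transverse to each member of the other. This is the product criterion \cite[Proposition 2.10]{F-tits}. Its measurability hypothesis is automatic, because such families are inseparable and the non-thick halfspaces form a null set \cite[\S2.1]{F-tits}.

\item[(M4)] The Roller compactification $\overline X$ is a compact Hausdorff space containing $X$ as a dense subset, and $m$ extends continuously to it \cite[Theorem C]{F-roller}. One calls $X$ \textbf{lineal} if $\overline X$ is an interval, that is, if there are $\xi,\eta\in\overline X$ with $m(\xi,z,\eta)=z$ for all $z\in\overline X$.

\item[(M5)] The metric $d$ is conditionally of negative type \cite{CDH}. So for each $t>0$ there are a separable real Hilbert space $\KK$, a map $\iota:X\to\KK$ whose image has dense span, and a continuous orthogonal representation $\pi$ of $H$ on $\KK$, with $\langle\iota(x),\iota(y)\rangle=e^{-td(x,y)}$ and $\pi(u)\iota(x)=\iota(ux)$ \cite[Appendix C]{BHV}.
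\end{enumerate}

By (M2), halfspaces are Borel, and so is the set $\{u\in H:u\hh\subseteq\kk\}$ for any halfspaces $\hh,\kk$. Indeed, this set is closed if $\kk$ is closed or $\hh$ is open, and otherwise it equals $\{u: d(u\hh,\kk^c)>0\}$.

\begin{lem}\label{lem:countable}
There is a countable set $\TT_0\subseteq\TT$ that separates the points of $X$, such that every thick halfspace is contained in a member of $\TT_0$.
\end{lem}
\begin{proof}
By (M2) and separability, some countable family of convex sets with non-empty interior contains a neighborhood basis of every point. For each ordered pair of disjoint members, choose a halfspace containing the first and missing the second. These halfspaces form $\TT_0$. Given $\hh\in\TT$, take a point $x$ outside the closure of $\hh$, and its gate $p$ in that closure. A member of $\TT_0$ containing $p$ but not $x$ contains every $z\in\hh$, since $p\in[x,z]$.
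\end{proof}

Irreducibility is used only through the next lemma.

\begin{lem}\label{lem:connected}
Let $\UU\subseteq\TT$ be non-empty, closed under complementation, and closed under passing to larger thick halfspaces. Then $\UU=\TT$.
\end{lem}
\begin{proof}
If $\kk\in\TT$ is not transverse to $\hh\in\UU$, then one of $\kk,\kk^c$ contains one of $\hh,\hh^c$, so $\kk\in\UU$. Now apply (M3) to $\UU$ and $\TT\setminus\UU$.
\end{proof}

\subsection{Strongly separated halfspaces}\label{sub:ss}
Two disjoint halfspaces are \textbf{strongly separated} if no halfspace cuts both, or equivalently is transverse to both. We write $\hh'\Subset\hh$ if $\hh'\subseteq\hh$ and the halfspaces $\hh'$ and $\hh^c$ are strongly separated.

\begin{lem}\label{lem:ss}
Two disjoint halfspaces $\fa,\fb$ are strongly separated as soon as no thick halfspace cuts both. In that case:
\begin{enumerate}
\item for $y,y'\in\fb$, the point $m(x,y,y')$ does not depend on $x\in\fa$;
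\item there is a constant $C\geq0$ with $d(o,y)\leq C+d(x,y)$ for all $x\in\fa$ and $y\in\fb$.
\end{enumerate}
\end{lem}
\begin{proof}
A halfspace separates $m(x,y,y')$ from $m(x',y,y')$ exactly when it separates both $x$ from $x'$ and $y$ from $y'$. Since thick halfspaces separate points, (1) holds if no thick halfspace cuts both $\fa$ and $\fb$. In turn, (1) implies that no halfspace cuts both. For (2), fix $x_0\in\fa$ and $y_0\in\fb$. The point $p=m(x,y,y_0)=m(x_0,y,y_0)$ lies in $[x,y]\cap[x_0,y_0]$. Hence $d(o,y)\leq d(o,p)+d(p,y)\leq d(o,x_0)+d(x_0,y_0)+d(x,y)$.
\end{proof}

\begin{prop}\label{prop:geometry}
Assume that $X$ is not lineal and that every thick halfspace is flipped by some isometry. Then:
\begin{enumerate}
\item every $\hh\in\TT$ contains some $\hh'\in\TT$ with $\hh'\Subset\hh$;
\item every bounded set is contained in a thick halfspace;
\item there are three pairwise disjoint thick halfspaces.
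\end{enumerate}
\end{prop}

These facts are known for non-elementary Roller minimal actions \cite[\S\S5--6]{F-tits}. Our hypotheses are phrased differently, so we include a proof, modelled on \cite[\S5]{CS} and \cite{F-tits}. A reader who accepts the proposition may go on to Subsection \ref{sub:core}. The proof needs one more lemma.

\begin{lem}\label{lem:chain}
If $\hh_0\supsetneq\hh_1\supsetneq\cdots$ are halfspaces with $d(\hh_n^c,\hh_{n+1})\geq r$ for all $n$, then $d(\hh_0^c,\hh_{2n})\geq nr$.
\end{lem}
\begin{proof}
Let $x\in\hh_0^c$ and let $p$ be its gate in the closure of $\hh_1$. For $z\in\hh_1\setminus\hh_2$ we have $p\in[x,z]\subseteq\hh_2^c$. So for $n\geq1$ and $y\in\hh_{2n}$ we get $d(x,y)=d(x,p)+d(p,y)\geq r+d(\hh_2^c,\hh_{2n})$. The lemma follows by induction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:geometry}]
\textit{Claim 1: for $\hh,\kk\in\TT$ there is $u\in H$ with $u\hh\subseteq\kk$.}

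The thick halfspaces containing a translate of $\hh$ form a set closed under complementation, by flipping. Lemma \ref{lem:connected} applies to it.

\smallskip
\textit{Claim 2: for $\hh,\kk\in\TT$, some thick halfspace contained in $\hh$ is not cut by $\kk$.}

Fix $\kk$ and let $\UU$ be the set of $\hh$ with this property. It contains $\kk$ and is closed under enlargement. By Lemma \ref{lem:connected}, it remains to rule out that $\hh\in\UU$ and $\hh^c\notin\UU$. In that case every thick halfspace inside $\hh^c$ is transverse to $\kk$. Also, after possibly replacing $\kk$ by $\kk^c$, there is a thick $\fa\subseteq\hh\cap\kk$. Choose $u$ with $u\fa^c\subseteq\hh^c$. Then $u$ maps both $\hh^c$ and $\kk^c$ into $\hh^c$, so $u^n\kk^c\subseteq\hh^c$ for all $n\geq1$. Thus the $u^n\kk$ are pairwise transverse, contradicting finite rank.

\smallskip
\textit{Claim 3: there are two strongly separated thick halfspaces.}

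Choose disjoint $\fa,\fb\in\TT$ that are separated by the largest possible number $q$ of pairwise transverse halfspaces, say $\fa\subseteq\ft_j\subseteq\fb^c$ for $1\leq j\leq q$. Choose $u$ with $u\fb^c\subseteq\fb$, so that $\fb^c\subseteq u\fb$. Each $\ft_j$ and each $u\ft_j$ separates $\fa$ from $u\fa$. We show that $\fa$ and $u\fa$ are strongly separated.

Otherwise some $\kk\in\TT$ cuts both, and is therefore transverse to all the $\ft_j$ and $u\ft_j$. Claim 2 gives thick halfspaces $\fa_1\subseteq\fa$ and $\fa_2\subseteq u\fa$ not cut by $\kk$. By maximality of $q$ they lie on the same side of $\kk$, say in $\kk^c$. Claim 2 also gives a thick $\fc\subseteq\kk$ not cut by $\fb$. If $\fc\subseteq\fb$, then $\kk,\ft_1,\dots,\ft_q$ separate $\fa_1$ from $\fc$. If $\fc\subseteq\fb^c\subseteq u\fb$, then $\kk,u\ft_1,\dots,u\ft_q$ separate $\fa_2$ from $\fc$. Both cases contradict the maximality of $q$.

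\smallskip
\textit{Proof of (1) and (2).} As $X$ is not lineal, it has more than two points, so $\TT$ is not of the form $\{\hh,\hh^c\}$. By Lemma \ref{lem:connected}, some thick halfspace properly contains another. By Claim 1, every thick halfspace does. Claim 3 therefore gives thick halfspaces $\fa\Subset\hh_0$ with $\fa\neq\hh_0$. Choose $u$ with $u\hh_0\subseteq\fa$, and put $\hh_n=u^n\hh_0$ for $n\in\mathbb Z$. This chain is strictly decreasing and $\hh_{n+1}\Subset\hh_n$. By (M2), after replacing $u$ by a power we have $d(\hh_0^c,\hh_1)>0$. By Lemma \ref{lem:chain}, both $\hh_n$ and $\hh_{-n}^c$ leave every bounded set as $n\to+\infty$. This proves (2), and (1) follows from $\hh_1\Subset\hh_0$ and Claim 1.

\smallskip
\textit{Proof of (3).} Pick $x_n\in\hh_{-n}^c$ and $y_n\in\hh_n$, and a cluster point $(\xi,\eta)$ of $(x_n,y_n)$ in $\overline X\times\overline X$. Since $X$ is dense and not lineal, some $z\in X$ has $m(\xi,z,\eta)\neq z$. So we can fix a large $n$ with $m(x_n,z,y_n)\neq z$ and $z\in\hh_{1-n}\setminus\hh_{n-1}$. Take $\kk\in\TT$ containing $z$ but not $m(x_n,z,y_n)$. Then $x_n,y_n\notin\kk$, so $\kk$ cuts $\hh_{n-1}^c$ and $\hh_{1-n}$. By strong separation it cuts neither $\hh_n$ nor $\hh_{-n}^c$. Hence $\kk$, $\hh_n$ and $\hh_{-n}^c$ are pairwise disjoint.
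\end{proof}

\subsection{Median core}\label{sub:core}
We keep the assumptions of Proposition \ref{prop:geometry}.

\begin{defi}
Let $Y_0$ be the set of points $y\in X$ for which there are pairwise disjoint $\hh_1,\hh_2,\hh_3\in\TT$ such that $m$ is constantly equal to $y$ on $\hh_1\times\hh_2\times\hh_3$. The \textbf{median core} $Y$ is the smallest closed subset of $X$ that contains $Y_0$ and is stable under $m$.
\end{defi}

Both sets are $H$-invariant. By Lemma \ref{lem:ss}(1),
\begin{equation}\label{eq:tripod}
\text{if $\hh_1,\hh_2,\hh_3$ are pairwise disjoint and $\hh_j'\Subset\hh_j$, then $m$ is constant on $\hh_1'\times\hh_2'\times\hh_3'$.}
\end{equation}
So $Y_0$ is non-empty, by Proposition \ref{prop:geometry}. The next remark serves only to identify $Y$ with the space used in \cite{MM}.

\begin{rmk}\label{rmk:core}
Each halfspace $\hh$ extends to a halfspace $\tilde\hh$ of $\overline X$, compatibly with inclusions and complements, and these extensions separate points \cite[\S2.1]{F-tits}. A point $\xi\in\overline X$ is \emph{regular} if it lies in every $\tilde\hh_n$ for some strictly decreasing chain $\hh_0\Supset\hh_1\Supset\cdots$ with $\inf_n d(\hh_n^c,\hh_{n+1})>0$. The $\hh_n$ with $n\geq1$ are then thick. In \cite[\S2.3]{MM} the core is generated by the medians of triples of distinct regular points. These medians are exactly the points of $Y_0$, as follows.

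Let $\xi$ be regular, with chain $(\hh_n)$, and let $\xi\in\tilde\kk$. For large $n$ the halfspace $\kk$ cuts $\hh_n^c$, by Lemma \ref{lem:chain}. So it does not cut $\hh_{n+1}$, and hence contains it. Therefore the chains of three distinct regular points $\xi_1,\xi_2,\xi_3$ are eventually disjoint. By \eqref{eq:tripod}, $m$ takes a constant value $y\in Y_0$ on the product of deep terms. Any $\tilde\kk$ containing $m(\xi_1,\xi_2,\xi_3)$ contains two of the $\xi_j$, hence deep terms of two chains, hence $y$. Thus $m(\xi_1,\xi_2,\xi_3)=y$.

Conversely, by the proof of Proposition \ref{prop:geometry}, every thick halfspace contains a chain $(\hh_n)$ as above. Let $\xi$ be a cluster point of a sequence $x_n\in\hh_n$. For $y\in\hh_n\setminus\hh_{n+1}$ and $y'\notin\hh_n$, Lemma \ref{lem:ss}(1) gives $m(\xi,y,y')=m(x_{n+2},y,y')\in\hh_n$. So $\xi\in\tilde\hh_n$ for all $n$, and $\xi$ is regular. Doing this in three halfspaces that define a point of $Y_0$ exhibits that point as a median of distinct regular points.
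\end{rmk}

\section{Non-elementary cocycles}\label{sec:cocycles}

In this section we only need $G$ to act ergodically. The action is Borel, and subsets of $\Omega$ are taken to be Borel. As in \cite[\S3.1]{MM}, cocycles are strict. Thus a \textbf{cocycle} is a Borel map $\alpha:G\times\Omega\to H$ with $\alpha(gg',\omega)=\alpha(g,g'\omega)\alpha(g',\omega)$ for all $g,g',\omega$.

\begin{defi}[{\cite[Definition 3.1]{MM}}]\label{def:ne}
The cocycle $\alpha$ is \textbf{non-elementary} if $X$ is not lineal and, for every $\hh\in\TT$ and every $A\subseteq\Omega$ of positive measure, there are $g\in G$ and $\omega\in A\cap g^{-1}A$ such that $\alpha(g,\omega)$ flips $\hh$.
\end{defi}

The wording in \cite{MM} quantifies over all halfspaces. Restricting to thick ones only weakens the hypothesis. From now on $\alpha$ is non-elementary, so Proposition \ref{prop:geometry} applies.

\subsection{Moving halfspaces}
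The definition provides a single point $\omega$. We upgrade it to a statement about sets of positive measure.

\begin{prop}\label{prop:move}
Let $\hh,\kk\in\TT$ and let $A,E\subseteq\Omega$ have positive measure. There are $g\in G$ and $D\subseteq A$ of positive measure such that $gD\subseteq E$ and $\kk\subseteq\alpha(g,\omega)\hh$ for all $\omega\in D$.
\end{prop}
\begin{proof}
Fix $\kk$, $A$ and $E$, and put
\begin{align*}
S(\omega,\hh)&=\{g\in G: g\omega\in E,\ \kk\subseteq\alpha(g,\omega)\hh\},\\
W_\hh&=\{\omega\in A: S(\omega,\hh)\text{ is not Haar null}\}.
\end{align*}
By Fubini's theorem, $W_\hh$ is Borel and it suffices to show that $\UU=\{\hh\in\TT:\mu(W_\hh)>0\}$ is all of $\TT$. We check the hypotheses of Lemma \ref{lem:connected}. Closure under enlargement is clear.

The points $\omega$ for which $\{g:g\omega\in E\}$ is not Haar null form an invariant set. It has positive measure by Fubini's theorem, so it is conull. By Lemma \ref{lem:countable}, the set $\{g:g\omega\in E\}$ is the countable union of the $S(\omega,\hh)$ with $\hh\in\TT_0$. Hence $\UU\neq\emptyset$.

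Suppose that $\hh\in\UU$ and $\hh^c\notin\UU$. Definition \ref{def:ne}, applied to $W_\hh\setminus W_{\hh^c}$, gives $\gamma\in G$ and points $\omega,\gamma\omega$ of this set with $\alpha(\gamma,\omega)\hh\subseteq\hh^c$. The identity $\alpha(g,\omega)=\alpha(g\gamma^{-1},\gamma\omega)\alpha(\gamma,\omega)$ shows that $S(\omega,\hh)\gamma^{-1}\subseteq S(\gamma\omega,\hh^c)$. So $\gamma\omega\in W_{\hh^c}$, a contradiction.
\end{proof}

\subsection{Unboundedness in measure}
For $t>0$ and $g\in G$, set
\[
\ell_t(g)=\int_\Omega\bigl(1-e^{-t|\alpha(g,\omega)|}\bigr)\,d\mu(\omega).
\]
The cocycle identity and the invariance of $\mu$ give $\ell_t(gg')\leq\ell_t(g)+\ell_t(g')$.

\begin{prop}\label{prop:unbounded}
For every $t>0$ we have $\sup_{g\in G}\ell_t(g)=1$.
\end{prop}
\begin{proof}
Suppose that $1-\ell_t(g)\geq c>0$ for all $g$. Take $\KK,\iota,\pi$ as in (M5), and let $G$ act orthogonally on $L^2(\Omega,\KK)$ by $(g\zeta)(g\omega)=\pi(\alpha(g,\omega))\zeta(\omega)$. The constant function $\zeta_0=\iota(o)$ satisfies $\langle g\zeta_0,\zeta_0\rangle=1-\ell_t(g)\geq c$. So the vector $\zeta$ of least norm in the closed convex hull of $G\zeta_0$ is invariant and satisfies $\langle\zeta,\zeta_0\rangle\geq c$.

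The unit vectors $\iota(x)$ tend weakly to $0$ as $d(o,x)\to\infty$, as one sees by testing against the $\iota(y)$. Hence there are $R>0$ and a set $E$ of positive measure such that, for $\omega\in E$,
\[
\langle\zeta(\omega),\iota(o)\rangle\geq c,\qquad
\langle\zeta(\omega),\iota(x)\rangle\leq c/2\quad\text{whenever }d(o,x)>R .
\]
For each $g$, invariance gives $\langle\zeta(g\omega),\iota(\alpha(g,\omega)o)\rangle=\langle\zeta(\omega),\iota(o)\rangle$ almost everywhere. Therefore $|\alpha(g,\omega)|\leq R$ for almost every $\omega\in E\cap g^{-1}E$.

Now take $\kk\in\TT$ containing the closed ball of radius $R$ about $o$. Proposition \ref{prop:move}, with $\hh=\kk^c$ and $A=E$, gives $g$ such that $\alpha(g,\omega)$ flips $\kk$ on a subset of $E\cap g^{-1}E$ of positive measure. There $|\alpha(g,\omega)|>R$, a contradiction.
\end{proof}

\section{Superrigidity of cocycles}\label{sec:superrigidity}

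We now use the product structure. For each $t>0$, Proposition \ref{prop:unbounded} and subadditivity give an element $a$ of some factor with $\ell_t(a)\geq1/(2N)$. So we can fix an index $i$, numbers $t_k\to0$ and elements $a_k\in G_i$ with
\begin{equation}\label{eq:escape}
\ell_{t_k}(a_k)\geq\frac1{2N}\qquad\text{for all }k .
\end{equation}
Put $B=\prod_{j\neq i}G_j$. This subgroup is normal, is ergodic, and commutes with every $a_k$.

\subsection{Construction of equivariant sections}\label{sub:sections}
A \textbf{section} is a Borel map $s:\Omega\to X$, taken up to null sets. The group $G$ acts on sections by $(gs)(g\omega)=\alpha(g,\omega)s(\omega)$. Let $\cS$ be the set of $Y$-valued sections fixed by $B$.

\begin{prop}\label{prop:sections}
For every $y\in Y_0$ and every $A\subseteq\Omega$ of positive measure, some $s\in\cS$ equals $y$ on a subset of $A$ of positive measure.
\end{prop}

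The proof rests on two lemmas. Say that $\hh\in\TT$ is \textbf{unflipped over} $E\subseteq\Omega$ if, for every $b\in B$,
\[
\alpha(b,\omega)\hh\cap\hh\neq\emptyset\qquad\text{for almost every }\omega\in E\cap b^{-1}E .
\]
This property passes to subsets of $E$.

\begin{lem}\label{lem:key}
Some $\kk\in\TT$ is unflipped over some set $E$ of positive measure.
\end{lem}
\begin{proof}
Take pairwise disjoint $\hh_1,\hh_2,\hh_3\in\TT$, and define
\[
f_k(\omega)=\alpha(a_k,\omega)^{-1}o,\qquad
\tau_k=1-e^{-t_kd(o,f_k)},\qquad
\sigma_{j,k}=\tau_k\,\mathbf 1_{\{f_k\in\hh_j\}} .
\]
Along a subsequence, $\tau_k\to\tau$ and $\sigma_{j,k}\to\sigma_j$ weakly in $L^2(\Omega)$. We have $\sigma_1+\sigma_2+\sigma_3\leq\tau$, and $\int\tau\,d\mu>0$ by \eqref{eq:escape}. So for some $j$, say $j=1$, the set
\[
E=\{\sigma_1<\tau/2\}
\]
has positive measure. Choose a thick $\hh'\Subset\hh_1$. By Lemma \ref{lem:ss}(2), there is $C\geq0$ with
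\begin{equation}\label{eq:bottleneck}
d(o,y)\leq C+d(x,y)\qquad\text{for all }x\notin\hh_1,\ y\in\hh'.
\end{equation}
We show that $\kk=(\hh')^c$ is unflipped over $E$.

Fix $b\in B$. Since $a_kb=ba_k$, we have $\alpha(a_k,b\omega)\alpha(b,\omega)=\alpha(b,a_k\omega)\alpha(a_k,\omega)$. Applying the isometry $\alpha(a_k,b\omega)$ to the two points on the left below, we get
\begin{equation}\label{eq:commute}
d\bigl(\alpha(b,\omega)f_k(\omega),\,f_k(b\omega)\bigr)=|\alpha(b,a_k\omega)| .
\end{equation}
The distribution of the right-hand side does not depend on $k$. Since $t_k\to0$, the functions
\[
\varepsilon_k(\omega)=\min\bigl\{1,\ t_k\bigl(C+|\alpha(b,\omega)|+|\alpha(b,a_k\omega)|\bigr)\bigr\}
\]
tend to $0$ in measure, hence in $L^2$. By \eqref{eq:commute}, the distances $d(o,f_k(\omega))$ and $d(o,f_k(b\omega))$ differ by at most $|\alpha(b,\omega)|+|\alpha(b,a_k\omega)|$. Thus
\begin{equation}\label{eq:tau}
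|\tau_k\circ b-\tau_k|\leq\varepsilon_k,\qquad\text{and so}\qquad\tau\circ b=\tau .
\end{equation}

Let $F$ be the set of $\omega\in E\cap b^{-1}E$ for which $\alpha(b,\omega)$ flips $\kk$. We claim that
\begin{equation}\label{eq:three}
\tau_k(\omega)\leq\sigma_{1,k}(\omega)+\sigma_{1,k}(b\omega)+\varepsilon_k(\omega)\qquad\text{for }\omega\in F .
\end{equation}
If $f_k(\omega)\in\hh_1$ this is clear, and if $f_k(b\omega)\in\hh_1$ it follows from \eqref{eq:tau}. In the remaining case $f_k(\omega)\in\hh_1^c\subseteq\kk$, so $y=\alpha(b,\omega)f_k(\omega)$ lies in $\hh'$, while $x=f_k(b\omega)$ lies outside $\hh_1$. Then \eqref{eq:bottleneck} and \eqref{eq:commute} give
\[
d(o,f_k(\omega))\leq|\alpha(b,\omega)|+d(o,y)\leq|\alpha(b,\omega)|+C+|\alpha(b,a_k\omega)| .
\]
So $\tau_k(\omega)\leq\varepsilon_k(\omega)$, and the claim holds.

Taking weak limits in \eqref{eq:three} gives $\tau\leq\sigma_1+\sigma_1\circ b$ almost everywhere on $F$. But almost everywhere on $E\cap b^{-1}E$ we have $\sigma_1+\sigma_1\circ b<(\tau+\tau\circ b)/2=\tau$. Hence $F$ is null.
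\end{proof}

\begin{lem}\label{lem:spread}
Let $\hh\in\TT$ and let $A\subseteq\Omega$ have positive measure. Then $\hh$ is unflipped over some $D\subseteq A$ of positive measure.
\end{lem}
\begin{proof}
Take $\kk$ and $E$ from Lemma \ref{lem:key}, and then $g$ and $D$ from Proposition \ref{prop:move}. Let $b\in B$ and $b'=gbg^{-1}\in B$. For $\omega\in D\cap b^{-1}D$, both $g\omega$ and $b'g\omega=gb\omega$ lie in $E$. Moreover
\[
\alpha(g,b\omega)\,\alpha(b,\omega)\hh=\alpha(b',g\omega)\,\alpha(g,\omega)\hh\supseteq\alpha(b',g\omega)\kk
\qquad\text{and}\qquad
\alpha(g,b\omega)\hh\supseteq\kk .
\]
For almost every such $\omega$, the set $\alpha(b',g\omega)\kk$ meets $\kk$. So $\alpha(b,\omega)\hh$ meets $\hh$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sections}]
Let $\hh_1,\hh_2,\hh_3\in\TT$ be such that $m$ equals $y$ on their product. Applying Lemma \ref{lem:spread} three times, we find $D\subseteq A$ of positive measure over which all three are unflipped. If an isometry $u$ flips none of them, we can choose $x_j\in\hh_j$ with $ux_j\in\hh_j$, and then
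\[
uy=u\,m(x_1,x_2,x_3)=m(ux_1,ux_2,ux_3)=y .
\]
So for each $b\in B$ we have $\alpha(b,\omega)y=y$ for almost every $\omega\in D\cap b^{-1}D$. Viewing $y$ as a constant section, this means that
\begin{equation}\label{eq:glue}
by=b'y\quad\text{almost everywhere on }bD\cap b'D,\qquad\text{for all }b,b'\in B .
\end{equation}
By ergodicity there are $b_0=e,b_1,b_2,\dots$ in $B$ such that $\bigcup_n b_nD$ is conull. By \eqref{eq:glue}, we can define a $Y$-valued section by $s=b_ny$ on $b_nD$. It equals $y$ on $D$. For $b\in B$ and all $n,l$, we have $bs=bb_ny=b_ly=s$ almost everywhere on $bb_nD\cap b_lD$. These sets cover a conull set, so $s\in\cS$.
\end{proof}

\subsection{Superrigidity}
It remains to identify $\cS$ with $Y$ by evaluation, as in \cite[\S6.2]{MM}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $s,s'\in\cS$, the function $d(s(\omega),s'(\omega))$ is $B$-invariant, hence almost everywhere equal to a constant $d(s,s')$. This defines a metric on $\cS$. It is complete and separable, because $\cS$ is closed in the complete separable space of all $Y$-valued sections with metric $\int\min\{1,d\}\,d\mu$. The set $\cS$ is stable under pointwise medians. Since $B$ is normal, $G$ preserves $\cS$, and we obtain a homomorphism $\rho:G\to\Isom(\cS)$ that is trivial on $B$. The function
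\[
g\mapsto d(gs,s')=\int_\Omega d\bigl(\alpha(g,\omega)s(\omega),s'(g\omega)\bigr)\,d\mu(\omega)
\]
is Borel for all $s,s'\in\cS$. So $\rho$ is a Borel homomorphism of Polish groups, and is therefore continuous \cite[Theorem 9.10]{Kechris}.

Fix a countable dense subset $\cS_0\subseteq\cS$ stable under medians, and Borel representatives of its elements. For almost every $\omega$, evaluation at $\omega$ is isometric on $\cS_0$ and preserves medians. It extends to an isometric embedding $e_\omega:\cS\to Y$ whose image is closed and stable under $m$. For each $s\in\cS$, approximation by elements of $\cS_0$ shows that $\omega\mapsto e_\omega(s)$ is Borel and equals $s(\omega)$ almost everywhere.

For $y\in Y_0$, the set of $\omega$ with $y\in e_\omega(\cS)$ is Borel, being defined by $\inf_{s\in\cS_0}d(s(\omega),y)=0$. By Proposition \ref{prop:sections} it meets every set of positive measure, so it is conull. Letting $y$ range over a countable dense subset of $Y_0$, we see that $e_\omega(\cS)$ contains $Y_0$ for almost every $\omega$. By the definition of $Y$, almost every $e_\omega$ is onto.

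Fix $g\in G$. For almost every $\omega$ we have $e_{g\omega}(gs)=\alpha(g,\omega)e_\omega(s)$ for all $s\in\cS_0$, hence for all $s\in\cS$. In other words,
\[
\alpha(g,\omega)|_Y=e_{g\omega}\,\rho(g)\,e_\omega^{-1}.
\]
Fix one isometry $e_*:\cS\to Y$, and set $h(g)=e_*\rho(g)e_*^{-1}$ and $\varphi(\omega)=e_*e_\omega^{-1}$, with $\varphi=\mathrm{id}$ on the exceptional null set. Then $\varphi$ is Borel, $h$ is continuous and factors through $G/B=G_i$, and $\alpha(g,\omega)|_Y=\varphi(g\omega)^{-1}h(g)\varphi(\omega)$ almost everywhere.
\end{proof}

\end{document}
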